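# The disorder-width law for glassy spin relaxation: proof, three-spin corrections and programmable decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies suggest that the stretch exponent of a positionally disordered XXZ magnet obeys $\beta=g/\sigma_J$, where $\sigma_J$ is the logarithmic width of the coupling distribution. We prove that this law is asymptotically exact at strong disorder. The proof covers random chains at every scaled time, and dilute gases in any dimension up to a percolation threshold. The coefficient $g$ is not a constant. In a dilute gas with interactions $r^{-\alpha}$, $\alpha>d$, it starts at $\pi/\sqrt6$ for every anisotropy and then drifts. For XY interactions we prove that the initial drift is downward for all $\alpha>d$. At strong disorder we find the drift in closed form, and show that chains built from nearest-neighbor statistics cannot reproduce two- or three-dimensional decay. We also construct chains that realize any stretched exponential, or any convex decay curve, with an error that is uniformly small in time and system size.

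---

*Introduction:* How an isolated, disordered quantum system loses its initial order is a central question in many-body physics. Frozen Rydberg gases show a slow, "glassy" decay of the magnetization that is well fitted by $\exp[-(\gamma t)^\beta]$ with $\beta<1$ [2,3]. Tweezer arrays allow the underlying disorder to be designed, which raises the question of what sets $\beta$.

Exact answers are available for commuting interactions. The statistical theory of dilute magnets [4] and its Ising counterpart [5] give $\beta=d/\alpha$. For noncommuting interactions, our knowledge rests on semiclassical simulations [6], approximate three-spin models [7], concentration and cluster expansions [8], and strong-disorder renormalization [9]. Mukherjee, Biedermann and Lewis-Swan [1] condensed their simulations of small arrays into the empirical law

$$\beta=g(\Delta,d)/\sigma_J . \tag{1}$$

They also proposed "$J$-mapping", in which a chain with the same nearest-neighbor statistics emulates a higher-dimensional system.

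Here we prove Eq. (1) as a limit theorem for the full many-body dynamics and determine how $g$ depends on the time window, anisotropy and dimension. We then identify the order at which $J$-mapping fails, and give a chain design with a guaranteed error. All results are analytic, and the proofs are in the Supplemental Material (SM).

*Dynamics of the positionally disordered XXZ model:* Spins $\mathbf S_i=\boldsymbol\sigma_i/2$ start polarized along $x$ and evolve under

$$H=\sum_{i<j}J_{ij}\left(S_i^xS_j^x+S_i^yS_j^y+\Delta S_i^zS_j^z\right),\qquad J_{ij}=\frac{J_0}{r_{ij}^{\alpha}},$$

with $J_0>0$ and $\Delta\ne1$. For a finite set $V$ of spins that includes one at the origin, write $m(V)=\langle\sigma_0^x(t)\rangle$. The magnetization $M(t)$ is the large-sample limit of the disorder average $\mathbb E\,m$. Our estimates do not depend on the sample size, so $M$ may be taken to be any limit point. We consider both ensembles of Ref. [1].

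In the **dilute gas**, the other spins form a Poisson process of density $\rho$ in $\mathbb R^d$, with $\alpha>d$. This is the limit of vanishing lattice filling. The logarithm of the nearest-neighbor coupling has standard deviation

$$\sigma_J=\frac{\pi}{\sqrt6\,s},\qquad s=\frac d\alpha ,$$

which is written $\sigma_J/J_0$ in Ref. [1]. A dilation shows that $M$ depends on density and time only through

$$z=(\gamma t)^s=\rho\,v_d\,\mathcal C(s)\left|\tfrac12(1-\Delta)J_0t\right|^s,\qquad \mathcal C(x)=\Gamma(1-x)\cos\frac{\pi x}2 . \tag{2}$$

Here $v_d$ is the volume of the unit ball. The pair model, which is exact for Ising interactions, predicts $M=e^{-z}$.

In the **$J$-mapped chain**, the interaction exponent is a fixed $\tilde\alpha>1$. The coupling across the $k$th gap is $J_0e^{-\sigma_J\xi_k}$, where the $\xi_k$ are independent, identically distributed, and have a density with unit variance. Gaussian $\xi_k$ give log-normal disorder. All longer-range couplings are kept.

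*Disorder statistics and the stretch exponent:* Let $z_c$ be the critical mean degree for percolation when Poisson points closer than a fixed distance are joined. It is infinite for $d=1$, and numerical estimates are $4.51$ for $d=2$ and $2.74$ for $d=3$ [10].

**Theorem 1.** Fix $\Delta\neq1$ and a scaled time $\tau$.

(a) In the dilute gas, set $t=\gamma^{-1}e^{\sigma_J\tau}$, so that $z=e^{\pi\tau/\sqrt6}$. If $z<z_c$, then $M$ converges to a limit $F(\tau)$ as $\sigma_J\to\infty$.

(b) In the $J$-mapped chain, set $t=J_0^{-1}e^{\sigma_J\tau}$ and $p=\mathbb P(\xi<\tau)$. If $p<1$, then $M$ converges to a limit $F(\tau)$ as $\sigma_J\to\infty$. For $\Delta\notin\{0,\pm1\}$,

$$\left|F-(1-p)^2\left(1+\tfrac12p^2\right)\right|\le4p^3. \tag{3}$$

To recover Eq. (1), define $\beta$ as the slope of $\ln(-\ln M)$ against $\ln t$ between two scaled times at which $0<F<1$. Then

$$\beta\,\sigma_J\;\longrightarrow\;g=\frac{\ln[\ln F(\tau_2)/\ln F(\tau_1)]}{\tau_2-\tau_1}.$$

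In two and three dimensions, the theorem applies until the pair-model signal has fallen to about $1\%$ and $6\%$, respectively.

The width $\sigma_J$ thus fixes how $\beta$ scales, but it does not fix $g$. For a window of unit length at early times, Eq. (3) gives $g=\ln(p_2/p_1)+O(p_2)$. As the window moves earlier, this tends to $\pi/\sqrt6$ for the nearest-neighbor distribution of a dilute gas. For log-normal disorder it grows without bound.

The next result holds at finite disorder.

**Theorem 2.** In the dilute gas with $\alpha>d$ and $\Delta\ne1$, we have $\ln M=-z+\kappa z^2+O(z^3)$. The local stretch exponent is

$$\beta(t)\equiv\frac{d\ln(-\ln M)}{d\ln t}=\frac{\pi}{\sqrt6\,\sigma_J}\left[1-\kappa z+O(z^2)\right]. \tag{4}$$

The coefficient $\kappa$ is the three-spin integral (7). At fixed $d$ and $\Delta$, the remainders are uniform in $\alpha\ge2d$. Furthermore:

(a) For XY interactions ($\Delta=0$), $\kappa>0$ for every $d$ and every $\alpha>d$.

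(b) For $\Delta\notin\{0,\pm1\}$, $\kappa\to\kappa_d$ as $\alpha\to\infty$, where

$$\kappa_1=\frac18,\qquad\kappa_2=\frac1{12}+\frac{\sqrt3}{8\pi}\approx0.152,\qquad\kappa_3=\frac{11}{64}\approx0.172 .$$

For $\Delta=0$ the limit lies strictly between $\kappa_d$ and $2\kappa_d$. In one dimension it equals $\frac1{16}+\frac14\ln2\approx0.236$.

Part (a) includes dipolar exchange in chains and in planes with isotropic coupling. It shows that the exponent starts at $d/\alpha$ and at once falls below it, so the decay is not a single stretched exponential. Fitted XY exponents below $d/\alpha$ were reported in Refs. [1,7].

Reference [7] approximated the effect of a third spin by a factor $\exp[-(\gamma't)^{d/2\alpha}]$ and noted a discrepancy at short times. Equation (4) excludes such a factor as $t\to0$. The true three-spin term is of order $t^{2d/\alpha}$ and slows the XY decay.

Since $\kappa=0$ for Ising interactions, part (b) orders the initial slowing as XY $>$ XXZ $>$ Ising. This agrees with the values $g=1.05,\ 1.25,\ 1.30$ fitted for $d=1$ in Ref. [1]. Those fits use small systems and the whole decay, so only the ordering should be compared.

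*Programmable relaxation in 1D arrays:* Suppose the nearest-neighbor distribution of a dilute gas is $J$-mapped onto a chain, with $\Delta\notin\{0,\pm1\}$. At strong disorder $p=1-e^{-z}$, and Eq. (3) becomes

$$\ln F=-(2z)+\tfrac18(2z)^2+O(z^3).$$

A change of time unit removes the factor of two. The coefficient $1/8$ remains, whatever the target dimension and whatever $\tilde\alpha$. Because $\kappa_2$ and $\kappa_3$ differ from $1/8$, no rescaling of time makes the limiting chain curve agree with the two- or three-dimensional one.

A different design gives guaranteed control. Isolated pairs are the familiar building block of the pair model [3,5], and the difficulty is to control their mutual interactions at arbitrarily late times. Let $\Omega>0$ be a random frequency with a density, and set $\phi(t)=\mathbb E\cos\Omega t$. Fix a reference rate $\gamma$ and $0<\epsilon\le1/2$.

1. Place $N$ dimers on a line, with independent internal couplings distributed as $2\Omega/|1-\Delta|$.
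2. Separate adjacent dimers by a gap $L$ with $2(2+|\Delta|)\,\zeta(\tilde\alpha)\,J_0L^{-\tilde\alpha}\le\gamma\epsilon^3$, where $\zeta$ is the Riemann zeta function.
3. In each shot, rescale the whole array so that all couplings are multiplied by a common factor $\chi$, uniform on $[1,1+\epsilon]$.

**Theorem 3.** For any $\Delta\ne1$ and $\tilde\alpha>1$, the averaged magnetization per spin of this array satisfies $\sup_{t\ge0}|M(t)-\phi(t)|\to0$ as $\epsilon\to0$, uniformly in $N$. For $\phi(t)=e^{-(\gamma t)^\beta}$ with $0<\beta\le2$, the error is at most $C_\beta\,\epsilon\ln(1/\epsilon)$.

By Pólya's criterion [11], the admissible targets include every continuous convex curve that decays from $1$ to $0$. Power laws and logarithmic decays are examples.

For a stretched exponential, $\Omega$ is the modulus of a symmetric stable variable, and $\operatorname{Var}\ln\Omega=\frac{\pi^2}6(\beta^{-2}+\frac12)$ [11]. The dimer couplings therefore obey an exact form of Eq. (1),

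$$\beta\,\sigma_J=\frac\pi{\sqrt6}\sqrt{1+\beta^2/2}.$$

In this family the target decay is glassy precisely when $\sigma_J>\pi/2$.

*Outlook:* Several questions remain open. We have not treated $\alpha\le d$, couplings that change sign with angle, or times with $z\ge z_c$. The limit $F$ is explicit only through three-spin order, and at finite $\alpha$ we have fixed the sign of $\kappa$ for all $\alpha>d$ only at $\Delta=0$. We also do not know whether the full XXZ gas curve is an admissible target in Theorem 3. Equation (4) offers a direct experimental test through the curvature of $\ln M$ against $t^{d/\alpha}$.

---

# Supplemental Material

Throughout, the bond term $h_{ij}$ of $H$ has norm $(2+|\Delta|)J_{ij}/4$.

## A. Existence of the strong-disorder limit

This section proves the convergence in Theorem 1. Equation (3) is proved in Sec. D.

**Reduction to a finite cluster.** In the gas, choose the unit of length so that $\rho v_d=z$. By Eq. (2), $J_0t=2/(|1-\Delta|\,\mathcal C(s)^{1/s})$, which tends to a positive constant as $s\to0$. Call a bond *fast* if $r_{ij}<1$. In the chain, call a gap fast if $\xi_k<\tau$ and *slow* otherwise.

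Let $K$ be the cluster joined to the origin by fast bonds. It does not depend on $\sigma_J$, and it is almost surely finite because $z<z_c$ or $p<1$. For any finite sample $V\supseteq K$, Duhamel's formula gives

$$|m(V)-m(K)|\le\mathcal R:=\frac{2+|\Delta|}{2}\sum_{i\in K,\ j\notin K}tJ_{ij}.$$

In the gas, every distance in this sum exceeds $1$, and $\sum r_{ij}^{-d-1}$ is almost surely finite. Hence $\mathcal R\to0$ by dominated convergence.

In the chain,

$$tJ_{ij}\le\Big(\sum_k e^{\sigma_J(\xi_k-\tau)/\tilde\alpha}\Big)^{-\tilde\alpha},$$

where $k$ runs over the slow gaps between $i$ and $j$. This bound decreases to zero as $\sigma_J\to\infty$. At $\sigma_J=0$ it is summable over $j$, since $\tilde\alpha>1$ and slow gaps have positive density. Again $\mathcal R\to0$ almost surely.

In both cases $|M-\mathbb E\,m(K)|\le\mathbb E\min(2,\mathcal R)\to0$.

**Averaging over the cluster scale.** Condition on $|K|=n+1\ge2$, and write $tH_K=\theta e^{\sigma u}H'$. Here $u$ is a scale variable, and $H'$ depends only on $\sigma$ and the shape of $K$.

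- In the gas, $\sigma=\alpha$, $\theta=J_0t$, and $e^{-u}$ is the norm of the vector of positions in $\mathbb R^{nd}$.
- In the chain, $\sigma=\sigma_J$ and $\theta=1$. The scale is $u=\tau-\xi_k$ for the leftmost gap of $K$, and the shape consists of the differences of the $\xi$'s.

Given the shape, $u$ has a probability density that does not depend on $\sigma$. The Hamiltonian, the observable and the state are real, so

$$m(K)=\sum_k\mu_k\cos(\theta\,\Omega_ke^{\sigma u}),\qquad\sum_k|\mu_k|\le2^{n+1}.$$

The $\Omega_k\ge0$ are the distinct level differences of $H'$, in increasing order.

Both $\mu_k$ and $\Omega_k$ are semialgebraic functions of the entries of $H'$. For a fixed shape, those entries are built from $\sigma$ by arithmetic, exponentials and logarithms. Wilkie's theorem and the monotonicity theorem [12] imply that every function of one variable definable in the real field with exponentiation is eventually monotone. Therefore $\mu_k$ converges as $\sigma\to\infty$, and $\sigma^{-1}\ln\Omega_k$ has a limit $\ell_k$ in the extended reals.

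For $u<-\ell_k$, the $k$th cosine tends to $1$. On a compact interval with $u>-\ell_k$, its phase has a monotone derivative that tends uniformly to infinity. Its integral over that interval then tends to zero, by van der Corput's lemma. Step functions are dense in $L^1$, so the same holds against the density of $u$.

The conditional mean of $m(K)$ thus converges for almost every shape. Since $|m|\le1$, we may average over shapes and over $n$. ∎

## B. Three-spin coefficient

We need a bound on higher clusters to justify differentiating the density expansion. It uses the regrouping of commutators by first contact from Refs. [13], and absorbs strong terms into blocks in the spirit of Refs. [14].

For $|V|=n+1$, define

$$D(V)=\sum_{0\in U\subseteq V}(-1)^{|V\setminus U|}m(U),\qquad \nu_e=2t\|h_e\| .$$

**Lemma 1.** $|D(V)|\le2^n\sum_T\prod_{e\in T}\min(1,\nu_e)$, where $T$ runs over the spanning trees of $V$.

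*Proof.* We first show that $|D|\le\sum_T\prod_{e\in T}\nu_e$, allowing arbitrary local dimensions and on-site terms.

Expand the evolved observable in nested commutators, writing $t^k/k!$ as an integral over ordered times. A string of terms contributes only if each term overlaps the origin or an earlier term. The alternating sum keeps exactly the strings that touch every site. The bonds that first touch each site form a spanning tree.

Fix this tree and its $n$ times. Between consecutive times, the string consists of arbitrary terms on the sites already touched. These sum to a unitary conjugation, which preserves the norm. Each tree bond costs at most $2\|h_e\|$, and the times lie in $[0,t]^n$. This proves the first bound.

Now let $K_0\ni0,K_1,\dots,K_r$ be the components of the graph of bonds with $\nu_e>1$. Let $R_v$ delete all terms that involve site $v$, and set $R_K=\prod_{v\in K}R_v$. Since $R_K(1-R_v)=0$ for $v\in K$,

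$$D=\prod_{v\ne0}(1-R_v)\,m=\prod_{i=1}^r(1-R_{K_i})\prod_{v\neq0}(1-R_v)\,m .$$

Expand the last product into $2^n$ terms. Apply the first bound to each, with the blocks $K_i$ as sites, and bound each block coupling by the sum of its bonds. Complete each resulting choice of bonds with a fixed spanning tree of strong bonds in every block. Distinct choices give distinct spanning trees of $V$, with the stated weights. ∎

Möbius inversion and the Poisson moment formula give

$$M=1+\sum_{n\ge1}\frac{\rho^n}{n!}\int D(\{0,x_1,\dots,x_n\})\,dx_1\cdots dx_n .$$

There are $(n+1)^{n-1}\le e^nn!$ spanning trees. By Lemma 1, the $n$th term is at most $(2eBz)^n$ in modulus, where

$$B=\frac{\rho}{z}\int\min(1,\nu(x))\,dx=\left(\frac{2+|\Delta|}{|1-\Delta|}\right)^s\frac1{(1-s)\,\mathcal C(s)} .$$

This bound is uniform in the sample, so the infinite-volume limit may be taken term by term for small $z$. By scaling, the $n$th term is a constant times $z^n$. The constant $B$ is bounded for $s\le1/2$, which gives the stated uniformity.

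A pair has $m=\cos\omega t$ with $\omega=(1-\Delta)J/2$. For $0<x<2$,

$$\int_0^\infty\left[1-\cos\left(\Omega tV^{-1/x}\right)\right]dV=\mathcal C(x)\,|\Omega t|^x,\qquad \mathcal C(x)>0, \tag{5}$$

with $\mathcal C(1)=\pi/2$. The first-order term is therefore $-z$, and Eq. (4) follows.

Subtracting half the square of this term from the second-order term, and symmetrizing over the three spins, gives

$$\kappa z^2=\frac{\rho^2}6\int(\Phi-\Phi^0)\,dx_1dx_2 .$$

Here $\Phi=\sum_j\langle\sigma_j^x(t)\rangle$ for the triple, and $\Phi^0=\sum_j\prod_{i\ne j}\cos\omega_{ij}t$.

To compute $\Phi$, let $W_{ij}=J_{ij}/2$ for $i\ne j$ and $W_{ii}=0$. Call its three off-diagonal entries $a,b,c$, and let $\mathbf 1=(1,1,1)^T$. Relative to the fully polarized levels, both nontrivial magnetization sectors evolve with

$$A=W-\Delta\operatorname{diag}(W\mathbf1).$$

The operator $\sum_j\sigma_j^x$ joins each polarized state to the adjacent sector through $\mathbf 1$. It joins the two sectors through $\mathbf 1\mathbf 1^T-I$. Hence

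$$\Phi=\tfrac14\left|1+\mathbf1^Te^{-iAt}\mathbf1\right|^2-1 .$$

Let $\lambda_1,\lambda_2,\lambda_3$ be the eigenvalues of $A$, and $w_k$ the squared overlaps of the normalized eigenvectors with $\mathbf1$. Set $\lambda_0=0$ and $w_0=1$. Then

$$3-\Phi=\tfrac12\sum_{0\le k<l\le3}w_kw_l\left[1-\cos(\lambda_k-\lambda_l)t\right]. \tag{6}$$

Likewise $3-\Phi^0=\frac12\sum_{j=1}^6[1-\cos f_jt]$, where the $f_j$ are $|1-\Delta|$ times $|a\pm b|$, $|a\pm c|$ and $|b\pm c|$. Define

$$\mathcal E_s=\sum_{k<l}w_kw_l|\lambda_k-\lambda_l|^{2s},\qquad\mathcal E_s^0=\sum_jf_j^{2s}.$$

Use polar coordinates in $\mathbb R^{2d}$, and apply Eq. (5) with $x=2s$ to the radial integral. This gives

$$\kappa=\frac{\mathcal C(2s)}{24\,d\,v_d^2\,\mathcal C(s)^2\,|1-\Delta|^{2s}}\int_{\mathbb S^{2d-1}}\left(\mathcal E_s^0-\mathcal E_s\right)d\hat n, \tag{7}$$

with $W_{ij}=r_{ij}^{-\alpha}$ on the unit sphere. Lemma 1 justifies the order of integration.

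## C. Three-spin inequality for XY interactions

**Lemma 2.** Let $\Delta=0$, $a,b,c>0$ and $0<s<1$. Then $\mathcal E_s\le\mathcal E_s^0$. The inequality is strict when $\frac12<\frac{ab+ac+bc}{a^2+b^2+c^2}<1$.

The strict condition holds near equally spaced collinear triples, in any dimension. Theorem 2(a) therefore follows from Lemma 2 and Eq. (7).

*Proof.* Take $a\ge b\ge c$ and $a^2+b^2+c^2=1$. Put $\eta=ab+ac+bc$ and $\ell=a+b+c=\sqrt{1+2\eta}$.

The characteristic polynomial of $W$ is $\lambda^3-\lambda-2abc$. Write its roots as $\lambda_1=u+v$, $\lambda_2=-u$ and $\lambda_3=-v$, with $0<u\le v$. Then

$$u^2+uv+v^2=1,\qquad u(1-u^2)=2abc,\qquad u\le c,$$

the last by eigenvalue interlacing. Summing over $k=1,2,3$,

$$\sum w_k=3,\qquad\sum w_k\lambda_k=2\ell,\qquad\sum w_k\lambda_k^2=2+2\eta .$$

It follows that $\mathcal E_1=\mathcal E_1^0=4$.

The vectors $(1,1,1)$ and $(\lambda_1,\lambda_2,\lambda_3)$ are orthogonal, with squared norms $3$ and $2$. Bessel's inequality gives $\sum w_k^2\ge3+2\ell^2$. The total spectral weight therefore obeys

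$$\mathcal N:=\sum_{0\le k<l\le3}w_kw_l=3+\tfrac12\Big(9-\sum_{k=1}^3w_k^2\Big)\le5-2\eta. \tag{8}$$

**Case 1: $\eta\ge1/2$.** Let $\mathcal H$ be the Shannon entropy of the probabilities $f_j^2/4$. Jensen's inequality gives

$$\mathcal E_s\le4^s\mathcal N^{1-s},\qquad\mathcal E_s^0\ge4^se^{(1-s)\mathcal H}.$$

The three differences $a-b$, $a-c$, $b-c$ carry total probability $q=(1-\eta)/2\le1/4$. Since $5-2\eta=3+4q$, it suffices to prove $\mathcal H\ge\ln(3+4q)$.

The three differences satisfy $\sum f^4=\frac12(\sum f^2)^2$, so their conditional entropy is at least $\ln2$.

For the three sums we use the logarithmic Sobolev inequality for the uniform measure on three points [15],

$$\Big\langle f^2\ln\frac{f^2}{\langle f^2\rangle}\Big\rangle\le3\ln2\,\operatorname{Var}f .$$

Here $\langle f^2\rangle=4(1-q)/3$ and $\operatorname{Var}f=4q/9$. Their conditional entropy is thus at least $\ln3-q\ln2/(1-q)$. Combining the two groups,

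$$\mathcal H\ge-q\ln q-(1-q)\ln(1-q)+(1-q)\ln3 .$$

The right side minus $\ln(3+4q)$ is strictly concave on $[0,1/4]$ and vanishes at both ends. This settles Case 1, including strictness.

**Case 2: $\eta<1/2$.** Put $x=b+c$, $y=b-c$, $P=bc$ and $Q=b^2+c^2$.

The case condition reads $(a-x)^2>4P$. Since $x-a\le c\le\sqrt P$, it means $a-x>2\sqrt P$. Together with $ax\le\eta$, this gives

$$x<\tfrac1{\sqrt2}<a,\qquad c<\tfrac14,\qquad P<\tfrac1{16},\qquad P\le\tfrac14\min(x,1-x)^2 .$$

From $u=2aP/(1-u^2)$ and $u\le c$ we get $u\le2/15$, and then $u\le2.04P$.

The spectral projector onto $\lambda_2$ gives

$$\delta:=1-w_2=\frac{2(\eta-\ell u)}{1-3u^2}.$$

Using $\eta=ax+P$, $\ell\le\sqrt2$ and $3\eta u\le\ell$, we obtain

$$0\le2ax-4P\le\delta\le2\eta<1. \tag{9}$$

The frequency $u$ has weight $w_0w_2=1-\delta$. The other five frequencies have total weight

$$\mathcal N'=\mathcal N-w_2=4-\delta^2+w_1w_3\le4-2\eta+\delta\le4, \tag{10}$$

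by Eqs. (8) and (9). In particular $w_1w_3\le1$.

Define $\Psi_s(f)=(f^{2s}-sf^2)/(1-s)$. This function is at most $1$, increases with $f$ on $[0,1]$, and is nonincreasing in $s$. Also

$$\Psi_{1/2}(f)=2f-f^2,\qquad\lim_{s\to1}\Psi_s(f)=f^2-2f^2\ln f\ge3f^2-2f^3 .$$

Because $\mathcal E_1=\mathcal E_1^0$,

$$G:=\frac{\mathcal E_s^0-\mathcal E_s}{1-s}=\sum_j\Psi_s(f_j)-\sum_{k<l}w_kw_l\Psi_s(|\lambda_k-\lambda_l|).$$

We show that $G\ge0$ on two ranges of $s$.

*Range $s\le1/2$.* Since $u\le x\le1$, the second sum is at most $\mathcal N'+(1-\delta)\Psi_s(x)$. One of the $f_j$ equals $x$, so after this cancellation every remaining $\Psi_s$ has a nonnegative coefficient. Replace $\Psi_s$ by $\Psi_{1/2}$, and use $\sum f_j=4a+2b$ and Eq. (10):

$$G\ge8a+4b-8-(1-\delta)(2x-x^2)+2\eta-\delta\ \ge\ 8a+4b-8-(1-2\eta)(2x-x^2).$$

The second step uses $\delta\le2\eta$. Next, $1-a=Q/(1+a)\le0.6\,Q$ and $0\le y\le x<0.71$. Therefore

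$$8a+4b-8\ge2x+2y-2.4(x^2+y^2)\ge2x-2.4x^2 .$$

With $\eta\ge ax$, we conclude that $G\ge x^2[2a(2-x)-1.4]>0$.

*Range $s\ge1/2$.* We have $\Psi_s(u)\le2u$. The frequency $\lambda_1-\lambda_3=\sqrt{4-3u^2}$ has weight $w_1w_3\le1$ and satisfies $\Psi_s\le\Psi_{1/2}\le\frac32u^2$. The remaining four frequencies have total weight $4-\delta^2$. The second sum in $G$ is thus at most

$$4-\delta^2+2(1-\delta)u+\tfrac32u^2 .$$

For the first sum, note that $\sum f_j^3=6a-2a^3+x^3+y^3$. Here $x^3+y^3\le2xQ$ and

$$6a-2a^3=4-2(1-a)^2(2+a)\le4-\tfrac32Q^2 .$$

The first sum is therefore at least $12-2\sum f_j^3\ge4-4xQ+3Q^2$. Hence

$$G\ge\delta^2-2(1-\delta)u-\tfrac32u^2-4xQ+3Q^2 .$$

On $0\le\delta\le1$, this expression increases with $\delta$ and decreases with $u$. Substitute $\delta=2ax-4P$ and $u=2.04P$, and use $Q=x^2-2P$ and $a^2=1-Q$:

$$\begin{aligned}G&\ge x^2(4-4x-x^2)-(4.08+4x^2)P+(8-7.84a)xP+5.4P^2\\&\ge x^2(4-4x-x^2)-(1.02+x^2)\min(x,1-x)^2 .\end{aligned}$$

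For $x\le1/2$, the last line equals $x^2(2.98-4x-2x^2)>0$. On $[1/2,1/\sqrt2]$, its first term is concave and exceeds $0.33$ at both ends. The subtracted term is decreasing there and at most $0.3175$. Thus $G>0$. ∎

## D. Three-spin terms at strong disorder

Let $a\ge b\ge c$ with $b/a\to0$, and $\Delta\ne\pm1$. Then $A/a$ tends to the single-bond matrix. Its eigenvalues $1-\Delta$, $0$ and $-1-\Delta$ are distinct, and we label them $1,2,3$ in this order. Nondegenerate perturbation theory gives

$$(w_1,w_2,w_3)\to(2,1,0),\qquad\lambda_1\sim(1-\Delta)a,\qquad\lambda_2=-\Delta(b+c)+O(b^2/a). \tag{11}$$

For $\Delta=0$, the relation $\det W=2abc$ gives $\lambda_2\sim-2bc/a$.

**Proof of Eq. (3).** The fast cluster has $n$ spins with probability $np^{n-1}(1-p)^2$. A single spin contributes $1$. A dimer contributes $0$ in the limit, by Sec. A.

In a trimer, the ratio of the two gap couplings almost surely tends to zero or infinity, so Eq. (11) applies. For $\Delta\ne0$, all frequencies of nonvanishing weight are fast, and their weights sum to $2+1+2=5$. By Eq. (6), the trimer's total magnetization averages to $3-5/2=1/2$.

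Each of the three positions of the origin in a trimer has probability $p^2(1-p)^2$. Trimers therefore contribute $\frac12p^2(1-p)^2$. Larger clusters have probability $4p^3-3p^4$, and $|m|\le1$. ∎

**Proof of Theorem 2(b).** Let $r_1<r_2<r_3$ be the side lengths of a triple, so that $a^{2s}=r_1^{-2d}$, and similarly for $b$ and $c$. As $\alpha\to\infty$, we have $\mathcal E_s^0\to4r_1^{-2d}+2r_2^{-2d}$. Equation (11) then gives

$$\mathcal E_s^0-\mathcal E_s\to\begin{cases}r_2^{-2d},&\Delta\notin\{0,\pm1\},\\[2pt] 2r_2^{-2d}-(r_2r_3/r_1)^{-2d},&\Delta=0 .\end{cases}$$

We may pass to the limit in Eq. (7). Indeed, take $J_0t=2$ and $\alpha\ge2d$. Lemma 1 bounds $|\Phi-\Phi^0|$ by a constant times $\sum_T\prod_{e\in T}\min(1,r_e^{-2d})$. This function is integrable and independent of $\alpha$, so its radial integral is an integrable majorant on the sphere.

For a positive function $R$ that is homogeneous of degree one, $\frac1{2d}\int R^{-2d}d\hat n=\operatorname{Vol}\{R\le1\}$. Hence

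$$\kappa_d=\frac{\operatorname{Vol}\{r_2\le1\}}{12v_d^2}=\frac{3-2b_d}{12}.$$

The second equality is inclusion–exclusion. Here $b_d$ is the probability that two uniform points of the unit ball lie within unit distance of each other. The standard values $b_1=3/4$, $b_2=1-3\sqrt3/(4\pi)$ and $b_3=15/32$ give the stated constants.

For $\Delta=0$, the limit is

$$2\kappa_d-\frac{\operatorname{Vol}\{r_2r_3\le r_1\}}{12v_d^2}.$$

The set $\{r_2r_3\le r_1\}$ lies inside $\{r_2\le1\}$ and has positive, strictly smaller volume. In one dimension $r_3=r_1+r_2$, and its volume is

$$6\int_0^1\frac{y^2}{(1+y)^2}\,dy=9-12\ln2 .$$

This yields $\frac1{16}+\frac14\ln2$. ∎

## E. Error bound for dimer arrays

Consider one dimer before the rescaling by $\chi$. Let $h$ be its internal Hamiltonian and $X=(\sigma_1^x+\sigma_2^x)/2$. Let $H_c$ be the sum of all terms that couple it to other dimers.

The $n$th dimer on either side is at distance at least $nL$ and contributes four bonds. The choice of $L$ therefore ensures $\|H_c\|\le\gamma\epsilon^3$.

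The rescaling replaces $t$ by $\chi t$. We treat times before and after $t_*=1/(\gamma\epsilon^2)$ separately.

**Times $t\le t_*$.** Duhamel's formula gives $|\langle X(t)\rangle-\cos\Omega t|\le2\|H_c\|t$. Since $\chi\le2$,

$$|M(t)-\phi(t)|\le4\epsilon+\sup_{t',\chi}|\phi(\chi t')-\phi(t')| .$$

**Times $t\ge t_*$.** The operator $X$ acts only between $(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle)/\sqrt2$ and $(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)/\sqrt2$. These are eigenstates of $h$ split by $\Omega$. There is thus a dimer operator $Y$ of norm one with $i[h,Y]=\Omega X$. Under the full dynamics,

$$\Omega X(t)=\frac{d}{dt}Y(t)-i[H_c,Y](t).$$

Averaging over $\chi$ is a time average over $[t,(1+\epsilon)t]$. Hence

$$|\mathbb E_\chi\langle X(\chi t)\rangle|\le\frac2\Omega\left(\frac1{\epsilon t}+\|H_c\|\right)\le\frac{4\gamma\epsilon}\Omega ,$$

and so

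$$|M(t)-\phi(t)|\le\mathbb E\min\left(1,\frac{4\gamma\epsilon}\Omega\right)+\sup_{t'\ge t_*}|\phi(t')| .$$

Neither bound depends on $N$. Both tend to zero with $\epsilon$, because $\phi$ is continuous and vanishes at infinity.

For $\phi=e^{-(\gamma t)^\beta}$, we have $|\phi(\chi t)-\phi(t)|\le\beta\epsilon/e$ and $\phi(t_*)=\exp(-\epsilon^{-2\beta})$. The density of $\Omega$ is at most $2\Gamma(1+1/\beta)/(\pi\gamma)$, so the expectation above is $O(\epsilon\ln(1/\epsilon))$. This proves Theorem 3. ∎
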